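\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HC}{\mathscr H_{\mathbb C}}
\newcommand{\bh}{\mathbf h}

\begin{document}

\begin{center}{\Large\bf
A direct construction of gauge-invariant quasi-free states for the anyon
commutation relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $X=\R^d$, $d\ge2$, and let $Q$ be an exchange function that depends only on
the first coordinates of two points and takes a real value $\eta$ when these
coincide. Let $T$ be a bounded self-adjoint operator in the real space $L^2(X)$
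that commutes with the bounded functions of the first coordinate and satisfies
$T\ge0$, $\mathbf 1+\eta T\ge0$. Lytvynov associated with $T$ a gauge-invariant
quasi-free state on the algebra of the $Q$-commutation relations, in particular,
of the anyon commutation relations. We give a short proof of this theorem. All
operator-valued integrals are defined by one formula, an integral over paths of
finite charged configurations. Adjoints are found by reversing a path, the
commutation relations by interchanging two steps, and the $n$-point functions by
listing the closed paths. We also correct the consistency condition in the
original definition of the algebra.
}

\section{Preliminaries and introduction}

The purpose of this paper is to simplify the construction of gauge-invariant
quasi-free states that is the main result of \cite{L}. We begin with the
commutation relations in question.

\subsection{The anyon commutation relations and their quasi-free states}

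Let $X:=\R\times Y$, where $Y:=\R^{d-1}$, $d\ge2$. We write $m$ for the Lebesgue
measure on $X$ and $x^1$ for the first coordinate of $x\in X$. Fix $\eta\in\R$
and a Borel function $Q:\R^2\to\mathbb C$ such that
$$
Q(t,s)=\overline{Q(s,t)},\qquad |Q(s,t)|=1\ \text{ for }s\ne t,\qquad Q(s,s)=\eta.
$$
The {\it $Q$-commutation relations} ($Q$-CR) are, informally,
$$
\partial_x^\pm\partial_y^\pm=Q(y^1,x^1)\,\partial_y^\pm\partial_x^\pm,\qquad
\partial_x^-\partial_y^+=\delta(x-y)+Q(x^1,y^1)\,\partial_y^+\partial_x^-,
$$
the first relation being imposed for $x^1\ne y^1$. Anyons correspond to a
function $Q$ that is constant on $\{s<t\}$.

Liguori and Mintchev \cite{LM} represented the $Q$-CR in a Fock space of
$Q$-symmetric functions, see also \cite{BLW}. For bosons and fermions,
gauge-invariant quasi-free states arise from the Fock representation by doubling
the one-particle space, as shown by Araki and Woods \cite{AWoods} and by Araki
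and Wyss \cite{AWyss}. Lytvynov \cite{L} defined such states for the $Q$-CR and
constructed them in two stages. First, multiple operator-valued integrals are
built in a deformed Fock space, with the help of the $Q$-symmetrization
projections and results of \cite{BLW}, and an additional, anti-normal
commutation relation is derived for them. Then each $k$-fold integral of the new
representation is defined as a sum of $2^k$ Fock integrals, and the relations are
checked term by term (the case $k=2$ is written out). Lytvynov and Othman
\cite{LO} extended this scheme to continuous matrix-valued exchange functions.

\subsection{A brief description of the proof}

We keep the doubling of \cite{L} but dispense with the first stage. Our vectors
are functions of a finite configuration of charged points, and a $k$-fold
operator-valued integral is an integral over paths of $k$ steps, each of which
inserts or deletes a point, see formula \eqref{def}. The proof rests on
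Lemma~\ref{steps}, which describes the reversal of one step and the composition
of two steps. It treats all $k$ at once, and it uses neither symmetrization nor
any result on the Fock representation. Positivity is automatic, because the state
is a vector state.

The ingredients are well known. The description of Fock space by finite
configurations goes back to Guichardet \cite{G}, and the calculus of operators
given by sums and integrals on it to Maassen \cite{M}. Our phase factor is a
Jordan--Wigner string \cite{JW}. Goldin and Sharp \cite{GS} realized anyon
fields on functions of finite configurations; for a similar realization of the
Zamolodchikov--Faddeev relations, see \cite{Le}. Closest in spirit is the paper
of Lindsay and Parthasarathy \cite{LP}, in which cohomological deformations of a
product on Guichardet's space connect quasi-free boson and fermion fields.
Thermal fields twisted by a phase also appear in \cite{LS,MM}. Our contribution
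is the observation that the single formula \eqref{def} yields the whole algebra
of \cite{L} together with its states.

Section~\ref{alg} contains the definitions. One axiom of \cite{L} has to be
amended, since in its printed form it contradicts the theorem unless $T$ is a
multiplication operator (Remark~\ref{amend}). We prove the amended axiom for all
$T$, and the printed one whenever it can hold. Section~\ref{conf} contains
Lemma~\ref{steps}. In Section~\ref{constr}, we prove the theorem and then check
that our operators are exactly those of \cite{L}. The renormalized particle
density, which is the subject of \cite[Section~5]{L}, is not discussed here.

\section{The $Q$-CR algebra and its gauge-invariant quasi-free states}\label{alg}

\subsection{Preliminary definitions}

Let $\mathscr H$ be the real space $L^2(X,m)$ and $\HC$ its complexification. For
$g,h\in\HC$ and $s\in\R$, we put
$$
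h(s):=h(s,\cdot)\in L^2(Y),\qquad
\langle g,h\rangle(s):=\int_Y g(s,y)h(s,y)\,dy .
$$
Thus $\langle g,h\rangle\in L^1(\R)$ is bilinear in $g$ and $h$. The signs $\pm$
are identified with $\pm1$.

Let $\sharp=(\sharp_1,\dots,\sharp_k)\in\{+,-\}^k$. A {\it matching} is a
possibly empty collection $\theta$ of disjoint pairs
$\{i,j\}\subset\{1,\dots,k\}$ with $\sharp_i\ne\sharp_j$. Let $\nu_\theta$ be the
Lebesgue measure on the subspace
$$
\{s\in\R^k\mid s_i=s_j\text{ for all }\{i,j\}\in\theta\},
$$
with one coordinate for each pair and one for each unmatched index. We set
$\nu_\sharp:=\sum_\theta\nu_\theta$. Replacing $\R$ by $X$, we obtain measures
$m_\theta$ and $m_\sharp$ on $X^k$.

\subsection{Definition of the algebra and of the states}

Let $\Theta$ be a dense subspace of a separable complex Hilbert space. Suppose
that an operator $I_\sharp(\bh,v):\Theta\to\Theta$ is given for all $k$,
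$\sharp\in\{+,-\}^k$, $\bh=(h_1,\dots,h_k)\in\HC^k$ and all bounded Borel
functions $v:\R^k\to\mathbb C$. It stands for the {\it operator-valued integral}
$$
\int_{X^k}m^{\otimes k}(dx_1\dotsm dx_k)\,h_1(x_1)\dotsm h_k(x_k)\,
v(x_1^1,\dots,x_k^1)\,\partial_{x_1}^{\sharp_1}\dotsm\partial_{x_k}^{\sharp_k}.
$$
For $k=0$, $v$ is a number and the operator is $v\mathbf 1$. Following \cite{L},
we call the linear span $\mathbf A$ of these operators a {\it $Q$-CR algebra} if
the axioms below hold.

\begin{itemize}
\item[(A1)] {\it Consistency.} $I_\sharp(\bh,v)$ depends only on the
$\nu_\sharp$-a.e.\ class of the $L^2(Y^k)$-valued function
$\varphi(s):=v(s)\,h_1(s_1)\otimes\dots\otimes h_k(s_k)$. In particular, $v$ may
be regarded as an element of $L^\infty(\R^k,\nu_\sharp)$.

\item[(A2)] {\it Linearity.} $I_\sharp(\bh,v)$ is linear in $v$ and in each $h_j$.

\item[(A3)] {\it Adjoints.} The adjoint of $I_\sharp(\bh,v)$ extends
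$I_{(-\sharp_k,\dots,-\sharp_1)}\big((\bar h_k,\dots,\bar h_1),v^*\big)$, where
$v^*(s_1,\dots,s_k):=\overline{v(s_k,\dots,s_1)}$.

\item[(A4)] {\it Commutation relations.} Let $1\le i<k$. For a $k$-tuple, let a
prime denote the interchange of the entries $i$ and $i+1$, and a check their
removal. If $\sharp_i=\sharp_{i+1}$, then
$$
I_\sharp(\bh,v)=I_{\sharp'}(\bh',\tilde v),\qquad
\tilde v(s'):=Q(s_{i+1},s_i)v(s).
$$
If $(\sharp_i,\sharp_{i+1})=(-,+)$, then
$$
I_\sharp(\bh,v)=I_{\sharp'}(\bh',\tilde v)+I_{\check\sharp}(\check\bh,\check v),
\qquad \tilde v(s'):=Q(s_i,s_{i+1})v(s),
$$
where
$\check v(\check s):=\int_\R\langle h_i,h_{i+1}\rangle(t)\,
v(s_1,\dots,s_{i-1},t,t,s_{i+2},\dots,s_k)\,dt$.

\item[(A5)] {\it Products.}
$I_\sharp(\bh,v)\,I_\flat(\mathbf g,w)
=I_{(\sharp,\flat)}\big((\bh,\mathbf g),v\otimes w\big)$.
\end{itemize}

For a state $\tau$ on $\mathbf A$, put
$\mathbf S^{(k,n)}(\bh,v):=\tau(I_\sharp(\bh,v))$, where $\sharp$ consists of $k$
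pluses followed by $n$ minuses. By (A4), these {\it $n$-point functions}
determine $\tau$. For a permutation $\pi\in S_n$, let
$$
Q_\pi(s_1,\dots,s_n):=\prod_{i<j,\ \pi(i)>\pi(j)}Q(s_i,s_j).
$$
The state is {\it gauge-invariant quasi-free} if $\mathbf S^{(k,n)}=0$ for
$k\ne n$, while
$\mathbf S^{(n,n)}(\bh,v)=\int v\,\sigma_n[\bh]\,d\nu_\sharp$ with integrable
densities satisfying
\begin{align}
&\sigma_n[g_n,\dots,g_1,h_1,\dots,h_n](s_n,\dots,s_1,t_1,\dots,t_n)\notag\\
&\qquad=\sum_{\pi\in S_n}Q_\pi(s_1,\dots,s_n)
\prod_{i=1}^n\sigma_1[g_i,h_{\pi(i)}](s_i,t_{\pi(i)}).\label{qf}
\end{align}
We say that it {\it corresponds to} a bounded operator $T$ if
\begin{equation}\label{two}
\mathbf S^{(1,1)}\big((g,h),v\big)=\int_X g(x)(Th)(x)\,v(x^1,x^1)\,m(dx),
\end{equation}
that is, if $\sigma_1[g,h](s,t)=\chi_{\{s=t\}}\langle g,Th\rangle(s)$. Here
$\chi$ denotes an indicator function.

\begin{remark}\label{amend}
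The consistency condition printed in \cite{L} uses the diagonals $x_i=x_j$ where
(A1) uses the hyperplanes $x_i^1=x_j^1$:
\begin{itemize}
\item[(A1$^\circ$)] $I_\sharp(\bh,v)$ depends only on the $m_\sharp$-a.e.\ class
of the function $h_1(x_1)\dotsm h_k(x_k)\,v(x_1^1,\dots,x_k^1)$.
\end{itemize}
This is compatible with \eqref{two} only if $T$ is a multiplication operator.
Indeed, let $gh=0$ and $v=\chi_{\{s=t\}}$. Then $g(x_1)h(x_2)v(x_1^1,x_2^1)$
vanishes $m_{(+,-)}$-a.e., so (A1$^\circ$), (A2) and \eqref{two} give
$\int g\,Th\,dm=0$. Hence $T$ commutes with multiplication by every indicator
function on $X$, and is therefore itself a multiplication operator. Apart from
this point, our definitions are those of \cite{L}.
\end{remark}

\section{Steps in the space of finite configurations}\label{conf}

Let $Z:=X_-\sqcup X_+$ consist of two copies of $X$, each with the measure $m$.
A point $z\in X_\pm$ has {\it charge} $e(z):=\pm1$. Let $\Gamma$ be the set of
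finite subsets $\gamma\subset Z$ whose points have distinct first coordinates.
We equip it with the Lebesgue--Poisson measure $\lambda$,
$$
\int_\Gamma F\,d\lambda:=F(\varnothing)+\sum_{n=1}^\infty\frac1{n!}
\int_{Z^n}F(\{z_1,\dots,z_n\})\,m^{\otimes n}(dz_1\dotsm dz_n).
$$
Since $n/n!=1/(n-1)!$, every measurable $H\ge0$ satisfies the familiar identity
\begin{equation}\label{mecke}
\int_\Gamma\sum_{z\in\gamma}H(\gamma\setminus\{z\},z)\,\lambda(d\gamma)
=\int_\Gamma\int_Z H(\gamma,z)\,m(dz)\,\lambda(d\gamma).
\end{equation}

We write $\gamma z$ for the symmetric difference of $\gamma$ and $\{z\}$. For
$a\in\{+,-\}$, an {\it $a$-step} $\gamma\to\gamma z$ either deletes a point of
charge $a$ or inserts a point of charge $-a$. The $a$-steps from $\gamma$ are
counted by the measure
$$
\mu_\gamma^a(dz):=\sum_{w\in\gamma\cap X_a}\delta_w(dz)+\chi_{X_{-a}}(z)\,m(dz).
$$
We always discard the null set of insertions whose first coordinate already
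occurs in $\gamma$, so that $\gamma z\in\Gamma$.

Next we attach a phase to each step. Let $R(s,t):=Q(s,t)$ for $s<t$ and
$R(s,t):=1$ for $s\ge t$. Then $|R|=1$ and
\begin{equation}\label{RQ}
R(s,t)=Q(s,t)R(t,s),\qquad s\ne t.
\end{equation}
Define
$$
u(s,\gamma):=\prod_{w\in\gamma}R(w^1,s)^{e(w)},\qquad
W_\gamma^a(dz):=u(z^1,\gamma)^a\,\mu_\gamma^a(dz).
$$
Both kinds of $a$-step have the same effect on $u$:
\begin{equation}\label{u}
u(s,\gamma z)=R(z^1,s)^{-a}\,u(s,\gamma),\quad\text{in particular,}\quad
u(z^1,\gamma z)=u(z^1,\gamma).
\end{equation}

\begin{lemma}\label{steps}
Let $a,b\in\{+,-\}$.

{\rm(i)} The involution $(\gamma,z)\mapsto(\gamma z,z)$ carries
$\lambda(d\gamma)W^a_\gamma(dz)$ to $\lambda(d\gamma)\overline{W^{-a}_\gamma}(dz)$.

{\rm(ii)} For each $\gamma\in\Gamma$,
\begin{align*}
W_\gamma^a(dz)\,W_{\gamma z}^b(dw)
&=\chi_{\{z^1\ne w^1\}}\,R(z^1,w^1)^{-ab}\,W_\gamma^a(dz)\,W_\gamma^b(dw)\\
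&\quad+\chi_{\{a\ne b\}}\,\chi_{X_b}(z)\,m(dz)\,\delta_z(dw).
\end{align*}
\end{lemma}

\begin{proof}
(i) By \eqref{mecke}, the involution interchanges deletions and insertions of
points of a given charge, together with their measures. So it carries
$\lambda(d\gamma)\mu_\gamma^a(dz)$ to $\lambda(d\gamma)\mu_\gamma^{-a}(dz)$. By
\eqref{u}, it preserves the function
$u(z^1,\gamma)^a=\overline{u(z^1,\gamma)^{-a}}$.

(ii) Fix $z$. On the set $\{w\mid w^1\ne z^1\}$, the measures $\mu^b_{\gamma z}$
and $\mu^b_\gamma$ coincide, so \eqref{u} gives the first term. The set
$\{w\mid w^1=z^1\}$ is $m$-null, so on it the second step can only delete a point
of $\gamma z$. Such a point exists only if $z$ was inserted, and it is then $z$
itself. Its charge is $-a$, so a $b$-step can delete it precisely when $b=-a$. In
that case the two phases cancel by \eqref{u}, which gives the second term.
\end{proof}

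\section{Construction of the states}\label{constr}

\subsection{The operators $K_\pm$ and the operator-valued integrals}

Let $K_-$, $K_+$ be bounded operators in $\mathscr H$, extended linearly to
$\HC$; they are denoted by $K_1$, $K_2$ in \cite{L}. We assume:
\begin{itemize}
\item[(C)] $K_\pm$ commute with the operator $M_\psi$ of multiplication by
$\psi(x^1)$ for every bounded Borel function $\psi$ on $\R$.
\end{itemize}
Put $T_\pm:=K_\pm^*K_\pm$. A bounded operator in $L^2(\R;L^2(Y))$ that commutes
with all $M_\psi$ is decomposable \cite[Theorem~XIII.84]{RS}. Thus
$(K_\pm h)(s)=K_\pm(s)h(s)$ with bounded operators $K_\pm(s)$ in $L^2(Y)$, and
likewise for $T_\pm$. Since $K_\pm$ are real, integration against an arbitrary
$\psi$ shows that
\begin{equation}\label{KT}
\langle K_\pm g,K_\pm h\rangle=\langle g,T_\pm h\rangle\quad\text{a.e.\ on }\R.
\end{equation}
For $h\in\HC$, let $\hat h\in L^2(Z,m)$ be equal to $K_\pm h$ on $X_\pm$.

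Let $\Theta_n$ consist of those $F$ in the complex space $L^2(\Gamma,\lambda)$
that vanish for $|\gamma|>n$, and let $\Theta:=\bigcup_n\Theta_n$. For
$F\in\Theta$, we define
\begin{align}
\big(I_\sharp(\bh,v)F\big)(\gamma_0)
&:=\int W_{\gamma_0}^{\sharp_1}(dz_1)\dotsm\int W_{\gamma_{k-1}}^{\sharp_k}(dz_k)
\notag\\
&\qquad\times\hat h_1(z_1)\dotsm\hat h_k(z_k)\,v(z_1^1,\dots,z_k^1)\,F(\gamma_k),
\label{def}
\end{align}
where $\gamma_j:=\gamma_{j-1}z_j$. This is an integral over the paths
$\gamma_0\to\dots\to\gamma_k$ whose $j$th step is a $\sharp_j$-step.

To see that it converges, let $f\in L^2(Z,m)$ and $F\in\Theta_n$. By the
Cauchy--Schwarz inequality,
\begin{align*}
\bigg(\int|f(z)F(\gamma z)|\,\mu^a_\gamma(dz)\bigg)^2
&\le2(n+1)\sum_{z\in\gamma}|f(z)F(\gamma\setminus\{z\})|^2\\
&\quad+2\|f\|^2\int_Z|F(\gamma\cup\{z\})|^2\,m(dz).
\end{align*}
The right-hand side vanishes for $|\gamma|>n+1$, and by \eqref{mecke} its
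$\lambda$-integral is at most $4(n+1)\|f\|^2\|F\|^2$. Using this $k$ times, we
see that \eqref{def} converges absolutely for a.e.\ $\gamma_0$ and defines an
operator $\Theta_n\to\Theta_{n+k}$ of norm at most
$\sup|v|\prod_{j=1}^k2\sqrt{n+j}\,\|\hat h_j\|$. In particular, the choice of
versions of $F$ and $\hat h_j$ is immaterial. The same estimate justifies each
use of Fubini's theorem below.

\subsection{The representation of the $Q$-CR algebra}

\begin{theorem}\label{rep}
Let $K_\pm$ satisfy {\rm(C)} and $T_+=\mathbf 1+\eta T_-$. Then the operators
\eqref{def} satisfy {\rm(A1)--(A5)}. If $T_-$ is a multiplication operator, they
also satisfy {\rm(A1$^\circ$)}.
\end{theorem}

\begin{proof}
Axioms (A2) and (A5) are immediate from \eqref{def}.

(A3). Applied $k$ times, Lemma~\ref{steps}\,(i) reverses a path:
$$
\lambda(d\gamma_0)\,W^{\sharp_1}_{\gamma_0}(dz_1)\dotsm
W^{\sharp_k}_{\gamma_{k-1}}(dz_k)
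=\lambda(d\gamma_k)\,\overline{W^{-\sharp_k}_{\gamma_k}}(dz_k)\dotsm
\overline{W^{-\sharp_1}_{\gamma_1}}(dz_1).
$$
Substitute this into $(I_\sharp(\bh,v)F,G)$, where $F,G\in\Theta$, and use that
$K_\pm$ commute with complex conjugation.

(A4). Put $a:=\sharp_i$, $b:=\sharp_{i+1}$. Fix the path up to
$\gamma:=\gamma_{i-1}$; this part of \eqref{def} is common to all the operators
in (A4). Let $E(s,t,\xi)$ be the integral of
$\hat h_{i+2}\dotsm\hat h_k\,vF$ over the steps $i+2,\dots,k$, started at
$\gamma_{i+1}=\xi$, with $s,t$ as the arguments $i,i+1$ of $v$. Set
$$
H(z,w):=\hat h_i(z)\,\hat h_{i+1}(w)\,E(z^1,w^1,\gamma zw).
$$
Since $\gamma zw=\gamma wz$, the remaining integrals in $I_\sharp(\bh,v)F$ and in
$I_{\sharp'}(\bh',\tilde v)F$ are, respectively,
$$
\iint H(z,w)\,W^a_\gamma(dz)W^b_{\gamma z}(dw),\qquad
\iint c(z^1,w^1)H(z,w)\,W^b_\gamma(dw)W^a_{\gamma w}(dz),
$$
where $c(s,t):=Q(s,t)^{-ab}$ for $s\ne t$ and $c(s,s):=\eta$. We apply
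Lemma~\ref{steps}\,(ii) to both. Their parts over $\{z^1\ne w^1\}$ are equal,
because $R(s,t)^{-ab}=c(s,t)R(t,s)^{-ab}$ by \eqref{RQ}. For $a=b$, nothing else
is present. For $(a,b)=(-,+)$, formula \eqref{KT} shows that the difference of
the two integrals is
\begin{align*}
&\int_{X_+}H(z,z)\,m(dz)-\eta\int_{X_-}H(z,z)\,m(dz)\\
&\quad=\int_\R\big\langle h_i,(T_+-\eta T_-)h_{i+1}\big\rangle(t)\,E(t,t,\gamma)\,dt
=\int_\R\langle h_i,h_{i+1}\rangle(t)\,E(t,t,\gamma)\,dt.
\end{align*}
Performing the integration in $t$ first turns $v$ into $\check v$, and we obtain
$I_{\check\sharp}(\check\bh,\check v)F$.

(A1). Write $(I_\sharp(\bh,v)F,G)$ as an integral over paths. A path determines a
matching $\theta$, in which $i<j$ are paired if step $j$ deletes the point
inserted at step $i$; this point has charge $\sharp_j=-\sharp_i$. An unmatched
step deletes a point of $\gamma_0$ or inserts a point of $\gamma_k$. Split the
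integral into finitely many parts by fixing $\theta$, $|\gamma_0|$, all charges,
and which points of $\gamma_0$, numbered by increasing first coordinate, are
deleted at which steps. In each part, the distinct points are integrated with
respect to the Lebesgue measure. The phases involve only first coordinates, and
the matched points belong neither to $\gamma_0$ nor to $\gamma_k$. So we can
integrate out the $Y$-coordinates of the matched points by \eqref{KT}. After
that, $\bh$ and $v$ enter only through the $\nu_\theta$-a.e.\ class of
\begin{equation}\label{contr}
v(s)\prod_{\{i<j\}\in\theta}\langle h_i,T_{\sharp_j}h_j\rangle(s_i)
\bigotimes_{l\text{ unmatched}}K_{e(z_l)}(s_l)h_l(s_l),
\end{equation}
where $s=(z_1^1,\dots,z_k^1)$. For fixed $s$, this is $v(s)$ times a multilinear
function of $h_1(s_1),\dots,h_k(s_k)$. Hence it is determined by the tensor
$\varphi(s)$, which proves (A1).

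If $T_-$ is a multiplication operator, then so is $T_+$. In this case,
\eqref{contr} is obtained from the function in (A1$^\circ$) by putting $x_i=x_j$
for $\{i<j\}\in\theta$, multiplying by the functions $T_{\sharp_j}(x_j)$,
integrating over the $Y$-coordinates of these $x_j$, and applying
$\bigotimes_lK_{e(z_l)}(s_l)$. Only the $m_\theta$-a.e.\ class of that function
is used, so (A1$^\circ$) holds.
\end{proof}

\subsection{The vacuum state}

Let $\mathbf A$ be the algebra given by Theorem~\ref{rep}. The unit vector
$\Omega:=\chi_{\{\varnothing\}}$ defines the state
$$
\tau(A):=(A\Omega,\Omega)=(A\Omega)(\varnothing),\qquad A\in\mathbf A.
$$

\begin{theorem}\label{state}
The state $\tau$ is gauge-invariant quasi-free. It corresponds to, and is
determined by, $T:=K_-^*K_-$. For $\bh=(g_n,\dots,g_1,h_1,\dots,h_n)$, we have
\begin{align}
\mathbf S^{(n,n)}(\bh,v)&=\sum_{\pi\in S_n}\int_{\R^n}Q_\pi(s_1,\dots,s_n)
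\prod_{i=1}^n\langle g_i,Th_{\pi(i)}\rangle(s_i)\notag\\
&\qquad\times v(s_n,\dots,s_1,s_{\pi^{-1}(1)},\dots,s_{\pi^{-1}(n)})\,
ds_1\dotsm ds_n.\label{npt}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{def}, $\mathbf S^{(k,n)}$ is an integral over the paths from
$\varnothing$ to $\varnothing$ made of $k$ $(+)$-steps followed by $n$
$(-)$-steps. The $(+)$-steps find no positive point to delete, so they insert $k$
negative points. A positive point inserted by a $(-)$-step could never be
deleted, so the $(-)$-steps must delete the $k$ negative points one by one. Hence
$\mathbf S^{(k,n)}=0$ for $k\ne n$.

Let $k=n$. Call the points $x_n,\dots,x_1$, in the order of insertion, and put
$s_i:=x_i^1$. The path is specified by these points and by the permutation $\pi$
for which $x_i$ is deleted at step $n+\pi(i)$. Its phase is a product of two
factors for each pair $i<j$. The insertion of $x_i$ in the presence of $x_j$
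gives $R(s_j,s_i)^{-1}$. The earlier of the two deletions gives $R(s_j,s_i)$ if
$\pi(i)<\pi(j)$, and $R(s_i,s_j)$ if $\pi(i)>\pi(j)$. By \eqref{RQ}, the phase is
therefore $Q_\pi(s_1,\dots,s_n)$. The test functions contribute
$\prod_i(K_-g_i)(x_i)(K_-h_{\pi(i)})(x_i)$, and \eqref{KT} gives \eqref{npt}.

For $n=1$, this is \eqref{two}. In general, $\nu_\sharp$ restricts to
$ds_1\dotsm ds_n$ on the subspace $\{t_{\pi(i)}=s_i,\ i=1,\dots,n\}$, since every
other matching gives this subspace measure zero. Thus \eqref{npt} is the integral
of $v$ against the density \eqref{qf}.
\end{proof}

\begin{corollary}
Let $T$ be a bounded self-adjoint operator in $\mathscr H$ that commutes with all
$M_\psi$. Assume that $T\ge0$ and, if $\eta<0$, that $T\le-1/\eta$. Then there is
a $Q$-CR algebra with a gauge-invariant quasi-free state corresponding to $T$.
\end{corollary}

\begin{proof}
The operators $K_-:=\sqrt T$ and $K_+:=\sqrt{\mathbf 1+\eta T}$ are norm limits
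of polynomials in $T$, so they satisfy (C). Apply Theorems~\ref{rep}
and~\ref{state}.
\end{proof}

\subsection{Comparison with the $JQ$-Fock space}

The construction is now complete. We finish by showing that Theorems~\ref{rep}
and~\ref{state} concern the same operators as \cite[Section~4]{L}.

There, one sets $JQ(z,w):=Q(z^1,w^1)^{e(z)e(w)}$ for $z^1\ne w^1$. The $JQ$-Fock
space consists of the sequences of functions $f^{(n)}\in L^2(Z^n)$ satisfying
$f^{(n)}(\dots,z,w,\dots)=JQ(z,w)f^{(n)}(\dots,w,z,\dots)$, with squared norm
$\sum_nn!\,\|f^{(n)}\|^2$. For $g\in L^2(Z,m)$, the annihilation operator is
$$
\partial^-(g)f^{(n)}:=n\int_Zg(z)f^{(n)}(z,\cdot)\,m(dz),
$$
the creation operator $\partial^+(g)$ is the adjoint of $\partial^-(\bar g)$ on
finite sequences, and
$$
D^a(h):=\partial^+(\chi_{X_a}\hat h)+\partial^-(\chi_{X_{-a}}\hat h).
$$
The operator $\mathfrak I_\sharp(\bh,v)$ of \cite{L} is defined by writing out
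the action of $D^{\sharp_1}(h_1)\dotsm D^{\sharp_k}(h_k)$ as a finite sum of
integrals and inserting the factor $v$ into each of them.

\begin{proposition}
The formula
$$
F(\{z_1,\dots,z_n\}):=n!\,f^{(n)}(z_1,\dots,z_n),\qquad z_1^1<\dots<z_n^1,
$$
defines a unitary operator from the $JQ$-Fock space onto $L^2(\Gamma,\lambda)$.
It takes the vacuum to $\Omega$, the finite sequences onto $\Theta$, and
$\mathfrak I_\sharp(\bh,v)$ to $I_\sharp(\bh,v)$.
\end{proposition}

\begin{proof}
A function $f^{(n)}$ as above is freely determined by its values for
$z_1^1<\dots<z_n^1$, and its modulus is symmetric. This proves all but the last
claim. Moving $z$ from the first place to its proper place among the ordered
points of $\gamma$ produces the factor
$$
\prod_{w\in\gamma,\ w^1<z^1}JQ(z,w)=u(z^1,\gamma)^{-e(z)}.
$$
Hence the annihilation part of $D^a(h)$ becomes the insertion part of $I_a(h,1)$.
Taking adjoints by Lemma~\ref{steps}\,(i), we see that the creation part becomes
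the deletion part. So $D^a(h)$ becomes $I_a(h,1)$.

We conclude as in the uniqueness argument of \cite[Section~3]{L}. If $v$ is the
indicator of a Borel rectangle $B_1\times\dots\times B_k$, then by (C) both
operators equal the product of the $D^{\sharp_j}(M_{\chi_{B_j}}h_j)$. By their
definitions, the matrix elements of both operators are integrals of $v$ against
complex measures on $\R^k$. These measures agree on rectangles, so they are
equal.
\end{proof}

\end{document}
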